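\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Vol}{\operatorname{Vol}}

\title{The shell current of a coamoeba by dominated convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johansson and Samuelsson Kalm showed that the averages of the real translates of the Lelong current
of an exponential polynomial converge to an explicit current carried by the shell of the coamoeba.
We give a short, self-contained proof. It rests on the compactness of the projective space of
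coefficients and on dominated convergence.
\end{abstract}

\maketitle

\section{Introduction}

Consider an exponential polynomial
\begin{equation*}
f(z)=\sum_{\alpha\in A}c_\alpha e^{\alpha\cdot z},\qquad z=x+iy\in\C^n,
\end{equation*}
with $A\subset\Z^n$ finite and non-empty and with all $c_\alpha\neq0$. Its \emph{Newton polytope} is
$\Delta_f:=\operatorname{conv}A$. The real parts of the zeros of $f$ make up its \emph{amoeba}, and
the imaginary parts make up its \emph{coamoeba}. With $dd^c=i\partial\bar\partial/\pi$, the Lelong
current $T_f:=dd^c\log|f|$ is integration over the zero divisor.

Averaging $T_f$ over imaginary translations gives $dd^c$ of the Ronkin function, which governs much
of the geometry of the amoeba, see \cite{PR}. To get a counterpart for the coamoeba, Johansson and
Samuelsson Kalm \cite{JSK} average over real translations. Write $T_f^r(z):=T_f(z+r)$ for $r\in\R^n$,
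let $\B^k$ be the open unit ball of $\R^k$, and put $\kappa^{n-1}(R):=R^{n-1}\Vol_{n-1}(\B^{n-1})$.
The object of study is the weak limit
\begin{equation}\label{limit}
\check T_f:=\lim_{R\to\infty}\frac{1}{\kappa^{n-1}(R)}\int_{|r|<R}T_f^r\,dr.
\end{equation}

When $\Delta_f$ is a segment there are $\alpha_0,\beta\in\Z^n$ and a polynomial $P$ in one variable,
with $P(0)\neq0$, such that
\begin{equation}\label{segment}
f(z)=e^{\alpha_0\cdot z}P(e^{\beta\cdot z}).
\end{equation}
If $P$ vanishes to order $d_j$ at the distinct points $a_j$, then, as we will see,
\begin{equation}\label{onedim}
\check T_f=\sum_j d_j\,\frac{\beta\cdot dx}{|\beta|}\wedge[\beta\cdot y=\arg a_j].
\end{equation}
The bracket is integration over the hyperplanes given by all values of $\arg a_j$, with the
orientation that makes each term positive. Explicitly, if $b_j\in[0,2\pi)$ is an argument of $a_j$, then
$[\beta\cdot y=\arg a_j]=\sum_{k\in\Z}\delta(\beta\cdot y-b_j-2\pi k)\,\beta\cdot dy$.

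For a face $\Sigma$ of an arbitrary $\Delta_f$ we put
$f_\Sigma(z):=\sum_{\alpha\in A\cap\Sigma}c_\alpha e^{\alpha\cdot z}$. We write
$\mathcal F_1(\Delta_f)$ for the set of edges and $\gamma_{\Delta_f}(\Gamma)$ for the external angle
at an edge $\Gamma$, see \eqref{angle}. Our purpose is to give a simple proof of the main theorem of
\cite{JSK}, in its strong form (Theorem~1.1$'$ there).

\begin{theorem}[Johansson--Samuelsson Kalm]\label{main}
The limit \eqref{limit} exists for every exponential polynomial $f$, and
\begin{equation}\label{formula}
\check T_f=\sum_{\Gamma\in\mathcal F_1(\Delta_f)}\gamma_{\Delta_f}(\Gamma)\,\check T_{f_\Gamma},
\end{equation}
where each $\check T_{f_\Gamma}$ is given by \eqref{onedim}.
\end{theorem}

In particular $\check T_f$ is positive, closed, independent of $x$ and periodic in $y$. Its support
lies over the union of the coamoebas of the $f_\Gamma$, which is called the \emph{shell} of the
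coamoeba of $f$. The Ronkin type function of \cite{JSK} is a potential of $\check T_f$, and it can
be read off from \eqref{formula}.

\smallskip

The proof in \cite{JSK}, the only earlier one that we know of, has three stages. Lelong type
estimates, obtained from the Ronkin function, yield convergent subsequences. A quantitative
comparison of the zero sets of $f$ and $f_\Gamma$ along shrunken normal cones, based on Rouch\'e's
theorem, shows that any subsequential limit dominates the right hand side of \eqref{formula}.
Finally, the two currents are shown to have equal mass, using Monge--Amp\`ere expressions, mixed
volumes and Steiner's formula.

We avoid all three stages. A real translation of $f$ only changes its coefficients, and the action of
$T_f$ on a fixed test form is a continuous function of the coefficients on a \emph{compact}
projective space. This action is therefore bounded as a function of the translation. It also
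vanishes outside finitely many slabs, and within each slab it has limits along rays. Dominated
convergence then gives the existence and the value of \eqref{limit} at once. Neither positivity nor
periodicity is used, so the argument also covers real exponents, see Remark~\ref{more}.

The individual ingredients are familiar. The idea that the term for $\Gamma$ comes from translations
near its normal cone is from \cite{JSK}, as is the computation for a segment. The map to projective
space given by the monomials, the degeneration of $f$ to the $f_\Sigma$, and the exclusion of zeros by
a dominant term are standard in toric geometry, see \cite[Chapters~5 and~6]{GKZ}. The degeneration is
applied to coamoebas in \cite{NS}, and sharper forms of the dominant term estimate are found in
\cite{EPR,Fo}. Lemma~\ref{cont} is classical, cf.\ \cite[Theorem~4.1.9]{Ho}; we include an elementary
proof. A related limit theorem, for dilations in place of translations, is due to Babaee \cite{Ba}.
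None of the results in these works is assumed below.

\medskip

Section~\ref{sec:cones} contains the little that we need about polytopes, and
Section~\ref{sec:translates} treats the action of $T_f^r$ on a test form. Theorem~\ref{main} is proved
in Section~\ref{sec:T}. In Section~\ref{sec:ronkin} we recover the Ronkin type function.

\section{Normal cones and external angles}\label{sec:cones}

For $\omega\in\R^n$ let $\Sigma(\omega)$ be the face of $\Delta_f$ on which
$\alpha\mapsto\alpha\cdot\omega$ is maximal. It is the convex hull of $A\cap\Sigma(\omega)$. The
\emph{normal cone} of an edge $\Gamma$ is $N_\Gamma:=\{\omega;\ \Gamma\subset\Sigma(\omega)\}$. It lies
in the hyperplane through $0$ orthogonal to $\Gamma$, and the \emph{external angle} is
\begin{equation}\label{angle}
\gamma_{\Delta_f}(\Gamma):=\frac{\Vol_{n-1}(N_\Gamma\cap\B^n)}{\Vol_{n-1}(\B^{n-1})}.
\end{equation}
If $n=1$, then $\Vol_0$ means counting measure.

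Let $V_f$ be a finite set consisting of exactly one unit vector from each line $\R(\alpha-\alpha')$,
where $\alpha,\alpha'\in A$ are distinct. Every edge is parallel to exactly one $\nu\in V_f$.

\begin{lemma}\label{generic}
Let $\nu\in V_f$. For almost every $\omega\in\nu^\perp$, the face $\Sigma(\omega)$ is a vertex or an
edge parallel to $\nu$. For such $\omega$ and any edge $\Gamma$, we have $\Sigma(\omega)=\Gamma$ if and
only if $\omega\in N_\Gamma$.
\end{lemma}

\begin{proof}
The $\omega\in\nu^\perp$ that are orthogonal to some other vector of $V_f$ form a finite union of
proper subspaces of $\nu^\perp$. For the remaining $\omega$, any difference of two points of
$A\cap\Sigma(\omega)$, being orthogonal to $\omega$, is a multiple of $\nu$. This is the first claim.
The second holds because a face of dimension at most one that contains $\Gamma$ equals $\Gamma$.
\end{proof}

\section{Translates of Lelong currents}\label{sec:translates}

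\begin{lemma}\label{cont}
If entire functions $g_k$ converge locally uniformly in $\C^n$ to $g\not\equiv0$, then
$\log|g_k|\to\log|g|$ in $L^1_{\mathrm{loc}}(\C^n)$.
\end{lemma}

\begin{proof}
After a translation we may assume that $g(0)\neq0$. Let $B$ be a ball centered at $0$, let $C$ be a
common upper bound for the $\log|g_k|$ on $B$, and set
\begin{equation*}
m_k(z):=\frac1{2\pi}\int_0^{2\pi}\log|g_k(e^{i\theta}z)|\,d\theta,\qquad z\in B.
\end{equation*}
Define $m$ from $g$ in the same way. The sub-mean value inequality in one variable gives
$\log|g_k(0)|\leq m_k\leq C$, so the $m_k$ are uniformly bounded for large $k$. On each complex line
through $0$ the zeros of $g$ are isolated. Hence, for all but countably many $z$ on each real ray from
$0$, and so for almost all $z\in B$, the circle $\{e^{i\theta}z\}$ contains no zero of $g$. For these
$z$ we have $m_k(z)\to m(z)$. Rotation invariance and dominated convergence now give
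\begin{equation*}
\int_B\log|g_k|=\int_B m_k\longrightarrow\int_B m=\int_B\log|g|>-\infty.
\end{equation*}
Thus the non-negative functions $u_k:=C-\log|g_k|$ tend almost everywhere to $u:=C-\log|g|\in L^1(B)$,
and $\int_Bu_k\to\int_Bu$. Since $|u-u_k|=2(u-u_k)^+-(u-u_k)$ and $(u-u_k)^+\leq u$, it follows that
$\int_B|u-u_k|\to0$ (this last step is Scheff\'e's lemma).
\end{proof}

From now on we fix a test form $\xi$ of bidegree $(n-1,n-1)$ in $\C^n$ and write
\begin{equation*}
F_f(r):=\int T_f^r\wedge\xi=\int\log|f(z+r)|\,dd^c\xi(z),\qquad r\in\R^n.
\end{equation*}

\begin{proposition}\label{three}
Let $f$ be an exponential polynomial.
\begin{itemize}
\item[(i)] $F_f$ is continuous and bounded on $\R^n$.
\item[(ii)] For all $\omega,r\in\R^n$ we have $F_f(R\omega+r)\to F_{f_{\Sigma(\omega)}}(r)$ as
$R\to\infty$.
\item[(iii)] For sufficiently large $M$, the function $F_f$ vanishes outside the union of the slabs
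$D_\nu:=\{r;\ |\nu\cdot r|\leq M\}$, $\nu\in V_f$. If $f$ has only one term, then $F_f\equiv0$.
\end{itemize}
\end{proposition}

\begin{proof}
For $p\in\C^A\setminus\{0\}$ put
\begin{equation*}
\Lambda(p):=\int\log\Big|\sum_{\alpha\in A}p_\alpha e^{\alpha\cdot z}\Big|\,dd^c\xi(z),
\qquad\text{so that}\qquad
F_f(r)=\Lambda\big((c_\alpha e^{\alpha\cdot r})_{\alpha\in A}\big).
\end{equation*}
Distinct exponentials are linearly independent, so $\Lambda$ is continuous by Lemma~\ref{cont}. Since
$\int dd^c\xi=0$, we have $\Lambda(\lambda p)=\Lambda(p)$ for $\lambda\neq0$. Thus $\Lambda$ is a
continuous function on the compact space $\mathbb P(\C^A)$, and (i) follows.

Let $h:=\max_{\alpha\in A}\alpha\cdot\omega$. As $R\to\infty$, the number
$e^{-Rh}c_\alpha e^{\alpha\cdot(R\omega+r)}$ tends to $c_\alpha e^{\alpha\cdot r}$ if
$\alpha\in\Sigma(\omega)$ and to $0$ otherwise. So (ii) follows from the same two properties of
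$\Lambda$.

To prove (iii), choose $S$ with $\operatorname{supp}\xi\subset\{|z|<S\}$. Let $r$ lie in none of the
slabs and let $\alpha\in A$ maximize $\alpha\cdot r$. Then
$(\alpha-\alpha')\cdot r\geq M|\alpha-\alpha'|$ for all $\alpha'\in A$, and hence
\begin{equation*}
\left|\frac{f(z+r)}{c_\alpha e^{\alpha\cdot(z+r)}}-1\right|
\leq\sum_{\alpha'\neq\alpha}\left|\frac{c_{\alpha'}}{c_\alpha}\right|e^{(S-M)|\alpha-\alpha'|},
\qquad |z|<S.
\end{equation*}
For large $M$ the right hand side is less than $1$ for every $\alpha\in A$. Then $f(z+r)$ has no zeros
in $\{|z|<S\}$, so $\log|f(z+r)|$ is pluriharmonic there and $F_f(r)=0$.
\end{proof}

\section{The current $\check T_f$}\label{sec:T}

\subsection{The case of a segment}

\begin{proposition}\label{edge}
Let $\Delta_f$ be a segment parallel to the unit vector $\nu$. Then the limit \eqref{limit} exists, and
\begin{equation}\label{line}
\int\check T_f\wedge\xi=\int_\R F_f(t\nu)\,dt,
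\end{equation}
where the integrand has compact support. Moreover, \eqref{onedim} holds.
\end{proposition}

\begin{proof}
A translation orthogonal to $\nu$ multiplies $f$ by a constant, so $F_f(r)=F_f(t\nu)$ with
$t=\nu\cdot r$. By Proposition~\ref{three}~(iii) this vanishes for $|t|>M$. For $R>M$ we thus have
\begin{equation*}
\frac1{\kappa^{n-1}(R)}\int_{|r|<R}F_f(r)\,dr=\int_{-M}^M\big(1-t^2/R^2\big)^{(n-1)/2}F_f(t\nu)\,dt,
\end{equation*}
and \eqref{line} follows on letting $R\to\infty$.

Write $f$ as in \eqref{segment}; we may take $\nu=\beta/|\beta|$. The Poincar\'e--Lelong formula in the
single variable $\beta\cdot z$ gives
\begin{equation*}
T_f^{t\nu}=\sum_jd_j\,\delta\big(\beta\cdot x+|\beta|t-\log|a_j|\big)\,
(\beta\cdot dx)\wedge[\beta\cdot y=\arg a_j].
\end{equation*}
Integration in $t$ replaces each displayed $\delta$ by $1/|\beta|$, which yields \eqref{onedim}.
\end{proof}

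\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $M$ so that Proposition~\ref{three}~(iii) holds for $f$ and for all the $f_\Gamma$. Two
distinct slabs $D_\nu$ and $D_{\nu'}$ intersect in the orthogonal product of a parallelogram and an
$(n-2)$-dimensional subspace. The part of this set in $\{|r|<R\}$ has volume $O(R^{n-2})$. Since $F_f$
is bounded and vanishes outside the slabs,
\begin{equation}\label{split}
\int_{|r|<R}F_f(r)\,dr=\sum_{\nu\in V_f}\int_{D_\nu\cap\{|r|<R\}}F_f(r)\,dr+O(R^{n-2}).
\end{equation}

In $D_\nu$ we substitute $r=R\omega+t\nu$, where $\omega\in\nu^\perp$ and $|t|\leq M$. Then
$dr=R^{n-1}d\omega\,dt$, and the condition $|r|<R$ becomes $|\omega|^2<1-t^2/R^2$. By
Proposition~\ref{three}~(i) and (ii), dominated convergence on the bounded set
$(\nu^\perp\cap\B^n)\times[-M,M]$ gives
\begin{align*}
\frac1{R^{n-1}}\int_{D_\nu\cap\{|r|<R\}}F_f(r)\,dr
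&=\int_{-M}^M\int_{|\omega|^2<1-t^2/R^2}F_f(R\omega+t\nu)\,d\omega\,dt\\
&\longrightarrow\int_{\nu^\perp\cap\B^n}\int_{-M}^MF_{f_{\Sigma(\omega)}}(t\nu)\,dt\,d\omega.
\end{align*}
If $\Sigma(\omega)$ is a vertex, then the last inner integral is $0$. If $\Sigma(\omega)$ is an edge
$\Gamma$ parallel to $\nu$, then it is $\int\check T_{f_\Gamma}\wedge\xi$ by \eqref{line}. By
Lemma~\ref{generic}, the limit is therefore
\begin{equation*}
\sum_{\Gamma\parallel\nu}\Vol_{n-1}(N_\Gamma\cap\B^n)\int\check T_{f_\Gamma}\wedge\xi.
\end{equation*}
When we sum over $\nu\in V_f$, every edge occurs exactly once. Dividing \eqref{split} by
$\kappa^{n-1}(R)$ and using \eqref{angle}, we see that the limit \eqref{limit} exists and is given by
\eqref{formula}.
\end{proof}

\begin{example}
For $f=1+e^{z_1}+e^{z_2}$ there are three slabs. In the one with $\nu=(1,0)$ we have $\omega=(0,s)$ and
$f(z+R\omega)=1+e^{z_1}+e^{Rs}e^{z_2}$. Up to a constant factor this tends to $1+e^{z_1}$ if $s<0$, and
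to the zero-free function $e^{z_2}$ if $s>0$. So half of the slab contributes, and it gives the term
$\frac12dx_1\wedge[y_1=\arg(-1)]$. The other two slabs give
$\frac12dx_2\wedge[y_2=\arg(-1)]$ and $\frac1{2\sqrt2}(dx_2-dx_1)\wedge[y_2-y_1=\arg(-1)]$.
\end{example}

\begin{remark}\label{more}
The assumption $A\subset\Z^n$ was needed only for \eqref{segment} and \eqref{onedim}. Hence the limit
\eqref{limit} exists and satisfies \eqref{formula} for every finite $A\subset\R^n$, with the edge terms
given by \eqref{line}.

The ball is not essential either. If $K\subset\R^n$ is a bounded open convex set containing $0$, then
the same proof gives
\begin{equation*}
\lim_{R\to\infty}\frac1{R^{n-1}}\int_{RK}T_f^r\,dr
=\sum_{\Gamma\in\mathcal F_1(\Delta_f)}\Vol_{n-1}(N_\Gamma\cap K)\,\check T_{f_\Gamma}.
\end{equation*}
Indeed, $\mathbf 1_K(\omega+t\nu/R)\to\mathbf 1_K(\omega)$ for all $\omega\in\nu^\perp$ outside the
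relative boundary of the convex set $K\cap\nu^\perp$, which is a null set.
\end{remark}

\section{The Ronkin type function}\label{sec:ronkin}

For completeness we deduce \cite[Theorem~1.2]{JSK}; the construction and its verification follow that
paper. For each edge $\Gamma$, let $\beta_\Gamma$, $d_{\Gamma,j}$ and $b_{\Gamma,j}$ be the data
attached to $f_\Gamma$ in \eqref{segment} and \eqref{onedim}. Let $\Phi$ be the piecewise affine
interpolant of $q(s):=s^2/4\pi+s/2$ with nodes $2\pi\Z$, and put
$\Phi_b(s):=\Phi(s-b)+(b-\pi)s/2\pi$. Define
\begin{align*}
\varphi_f(y)&:=2\pi\sum_{\Gamma\in\mathcal F_1(\Delta_f)}
\frac{\gamma_{\Delta_f}(\Gamma)}{|\beta_\Gamma|}\sum_jd_{\Gamma,j}\,
\Phi_{b_{\Gamma,j}}(\beta_\Gamma\cdot y),\\
S_f&:=\frac12\sum_{\Gamma\in\mathcal F_1(\Delta_f)}\gamma_{\Delta_f}(\Gamma)\Vol_1(\Gamma)\,
\frac{\beta_\Gamma\beta_\Gamma^t}{|\beta_\Gamma|^2}.
\end{align*}

\begin{theorem}[Johansson--Samuelsson Kalm]
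The function $\varphi_f$ is convex and piecewise affine, and
\begin{itemize}
\item[(i)] $dd^c\varphi_f=\check T_f$,
\item[(ii)] $\varphi_f(y)-y^tS_fy$ is invariant under translations by $2\pi\Z^n$.
\end{itemize}
\end{theorem}

\begin{proof}
The slope of $\Phi$ increases by $1$ at each node, so $\Phi_b''(s)=\sum_{k\in\Z}\delta(s-b-2\pi k)$.
In particular $\varphi_f$ is convex and piecewise affine. Since
\begin{equation*}
2\pi\,dd^c\Phi_b(\beta\cdot y)=\Phi_b''(\beta\cdot y)\,(\beta\cdot dx)\wedge(\beta\cdot dy),
\end{equation*}
part (i) follows from Theorem~\ref{main}.

Between the nodes $2\pi k$ and $2\pi(k+1)$ we have $\Phi(s)-q(s)=(s-2\pi k)(2\pi(k+1)-s)/4\pi$, so
$\Phi-q$ has period $2\pi$. Also, $q(s-b)+(b-\pi)s/2\pi$ differs from $s^2/4\pi$ by a constant. Hence
$\Phi_b(s)-s^2/4\pi$ has period $2\pi$. As $\beta_\Gamma\in\Z^n$ and
$\sum_jd_{\Gamma,j}=\Vol_1(\Gamma)/|\beta_\Gamma|$, part (ii) follows.
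\end{proof}

\end{document}
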